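# Windows of stability and instability of discrete gap solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with proofs, the linear stability diagram of the two families of gap solitons in a binary waveguide array with a wide gap. Solitons centered on a narrow waveguide have at most two short windows of oscillatory instability, just above mid-gap, and they are stable again at higher powers. We find the positions of the windows and the growth rates. Antisymmetric solitons, unstable in most of the gap, have a window of stability near its upper edge.

Light in a nonlinear periodic structure can be self-trapped with a propagation constant inside a Bragg gap. Such a gap soliton has linear waves on both sides of it in the spectrum. It is therefore not a minimum of the energy, and the criteria used for ordinary solitons do not decide its stability. Coupling to the two bands can produce perturbations that oscillate as they grow. This was found for Bragg solitons in the coupled-mode theory [1] and later studied in sinusoidal lattices [2].

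A simple discrete setting is a binary array of narrow and wide waveguides [3]. Sukhorukov and Kivshar [4] computed two families of its gap solitons. They reported that family A is unstable, and that family B becomes oscillatorily unstable above a critical power. Gorbach and Johansson [5] extended the computations to a wide range of couplings. They observed no oscillatory instability in the lower half of the gap, and traced those in the upper half to localized modes entering a band of opposite Krein signature. They also expanded these modes for weak coupling, at a fixed position in the gap.

Existence of gap solitons has been proved for general periodic lattices [6]. To our knowledge, however, the set of unstable solitons has not been determined rigorously. Nor has stability been proved where the two bands of perturbation frequencies overlap.

In this Letter, we solve these problems for wide gaps. We show that family B loses stability only in one or two windows, and regains it up to the upper gap edge. This proves the observation of Ref. [5] for that family. We also show that family A is stable in an explicit interval near the upper edge, where expansions at a fixed position in the gap fail. Two of our criteria hold without the assumption of a wide gap.

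We use the model of Refs. [3,4],

$$
i\frac{dE_n}{dz}+\lambda_nE_n+E_{n-1}+E_{n+1}+\gamma_n|E_n|^2E_n=0 .\tag{1}
$$

We place the narrow guides at even $n$, with $\lambda_n=-\rho$ and $\gamma_n=1$. The wide guides, at odd $n$, have $\lambda_n=0$ and $\gamma_n=\gamma>0$. A gap soliton is a solution $E_n=u_ne^{i\beta z}$ with real nonzero $u\in\ell^2$ and $-\rho<\beta<0$. Put

$$
\mu=\beta+\rho,\qquad \nu=-\beta,\qquad U_n=\gamma_nu_n^2,\qquad h=\beta-\lambda_n-T,
$$

where $(Tu)_n=u_{n-1}+u_{n+1}$. Then $(h-U)u=0$. The spectrum of $h$ is $[-\nu-W,-\nu]\cup[\mu,\mu+W]$, with band width $W=\sqrt{\rho^2/4+4}-\rho/2<4/\rho$.

Family B has the symmetry $u_{-n}=u_n$, and family A has $u_{-2-n}=-u_n$. For $m\ge0$ write $u_{2m}=(-1)^ma_m$ and $u_{2m+1}=(-1)^{m+1}b_m$. The stationary equations become

$$
\begin{aligned}
\nu b_m+\gamma b_m^3&=a_m-a_{m+1}&&(m\ge0),\\
\mu a_m-a_m^3&=b_{m-1}-b_m&&(m\ge1),\\
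a_0^3-\mu a_0&=\ell b_0,
\end{aligned}\tag{2}
$$

with $\ell=1$ for A and $\ell=2$ for B. We keep $\gamma$ fixed, and constants in estimates are independent of $\rho$ and $\beta$.

**Lemma 1.** *Let $\rho$ be large and $6/\rho\le\mu<\rho$. Each family has exactly one soliton with $a_0>\sqrt\mu$ and $|a_m|\le\sqrt\mu/2$ for $m\ge1$. All its $a_m$ and $b_m$ are positive. The quantity*

$$
\alpha=2\sum_{n\ge1}u_n^2+\max_{n\ge1}U_n
$$

*satisfies $3\alpha<\mu$. Moreover, $\alpha=O(1/\rho)$ for $\rho/4\le\nu\le3\rho/4$, and $\alpha=O(\rho^{1/3})$ for $\nu\le\rho/4$.*

*Proof.* Let $G$ be the inverse of $b\mapsto\nu b+\gamma b^3$. For $a>0$, the ratio $G(a)/a$ decreases and is at least $G'(a)$. In the stated range,

$$
\frac{G(\sqrt\mu)}{\mu^{3/2}}\le\min\left\{\frac1{\mu\nu},\ \frac1{\gamma^{1/3}\mu^{4/3}}\right\}\le\frac15 .
$$

Let $f(a)=\mu a-a^3$ for $|a|\le\sqrt\mu/2$, continued linearly with slope $\mu/4$. For fixed $a_0\ge\sqrt\mu$, the functional

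$$
I=\sum_{m\ge0}\int_0^{a_m-a_{m+1}}G+\sum_{m\ge1}\int_0^{a_m}f
$$

is uniformly convex on $\ell^2$. Its minimizer is its only critical point and is $C^1$ in $a_0$. It solves the first two lines of (2), with $f(a_m)$ in place of $\mu a_m-a_m^3$.

Replacing $a_m$ by $|a_m|$ does not increase $I$, so $a_m\ge0$. Hence $b_m$, and then $a_m$, decrease to zero. If one term vanished, all later ones would, and the recursion would give $a_0=0$. Summation gives

$$
\sum_{m\ge1}f(a_m)=b_0\le G(a_0)\le\mu a_0/5 .
$$

Thus the last line of (2) has a root with $\mu<a_0^2\le7\mu/5$, and no larger root. In this range $f(a_1)<3\mu^{3/2}/8=f(\sqrt\mu/2)$, so the modification of $f$ plays no role.

The derivative $db_0/da_0$ equals $d^2(\min I)/da_0^2$, which is at most $G'(a_0-a_1)\le2\mu/5$. So $a_0^3-\mu a_0-\ell b_0$ increases, and the root is unique.

Since $f(a_m)\ge3\mu a_m/4$, summation of (2) also gives

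$$
\sum_{m\ge1}a_m\le\frac{4b_0}{3\mu}\le\frac{4a_0}{15},\qquad
\sum_{m\ge0}(\nu b_m+\gamma b_m^3)=a_0,\qquad
\gamma\sum_{m\ge1}mb_m^3\le\sum_{m\ge1}a_m .
$$

We have $\alpha\le3\sum_{m\ge1}a_m^2+(2+\gamma)\sum_{m\ge0} b_m^2$. The first term is below $0.3\mu$, and it is $O(\rho^{-3})$ when $\rho/4\le\nu\le3\rho/4$. The second is $O(\mu/\rho^2)$ when $\nu\ge\rho/4$. For $\nu\le\rho/4$, the same inequalities and Hölder's inequality give

$$
b_0=O(\rho^{1/6}),\qquad\sum_{m\ge1}a_m=O(\rho^{-5/6}),\qquad\sum_{m\ge1}b_m^2=O(\rho^{-5/9}).\tag{3}
$$

These bounds prove the claims about $\alpha$. ∎

To study stability, we substitute $E_n=(u_n+v_ne^{-i\Gamma z}+w_n^*e^{i\Gamma^*z})e^{i\beta z}$ into (1) and linearize. With $p=v+w$ and $q=v-w$,

$$
L_+p=\Gamma q,\qquad L_-q=\Gamma p,\qquad L_-=h-U,\quad L_+=h-3U .\tag{4}
$$

Since $U$ is compact, the nonreal spectrum consists of eigenvalues. They are symmetric under $\Gamma\to-\Gamma$ and $\Gamma\to\Gamma^*$. We call the soliton *stable* if there are none. An instability is *exponential* if $\Gamma^2<0$, and *oscillatory* if $\Gamma^2$ is not real.

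By constancy of the Wronskian, $u$ spans the kernel of $L_-$. Let $\Pi$ be the projection onto $u^\perp$, where $L_-$ is invertible. For $\Gamma\ne0$ we have $p\perp u$, and (4) reduces to

$$
(L_--\Gamma^2L_-^{-1})p=2\Pi Up .\tag{5}
$$

Taking the scalar product with $p$, we see that an oscillatory instability requires

$$
\langle p,L_+p\rangle=\langle p,L_-^{-1}p\rangle=0 .\tag{6}
$$

The use of such quadratic forms is standard in eigenvalue counting [7]. Here $L_+$ and $L_-$ both have infinite-dimensional positive and negative subspaces, so we look for a combination of the two forms that has a definite sign.

**Theorem 1.** *Let $u$ be a gap soliton, for any $\rho>0$.*

*(a) If $(-1)^mu_{2m}>0$ for all $m$ and $\nu-\mu\ge W$, there is no oscillatory instability.*

*(b) If $u$ has the symmetry of family A and $|\beta|u_0^2>1$, it is exponentially unstable.*

*Proof.* (a) For $-\nu<\xi\le0$, eliminating the wide guides from $L_--\xi$ leaves the operator

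$$
S(\xi)=\mu-U-\xi+T(\nu+U+\xi)^{-1}T
$$

on the narrow guides. After conjugation by $(-1)^m$, $S(0)$ is a Jacobi matrix with negative off-diagonal entries and a positive null vector. Hence $S(0)\ge0$. Since $S(\xi)\ge S(0)+|\xi|$, the operator $L_-$ has no spectrum in $(-\nu,0)$.

Also $L_-\le\mu+W\le\nu$. Therefore $\nu^2L_-^{-1}-L_-\ge0$ on $u^\perp$, and (6) forces $\langle p,Up\rangle=0$. Then $L_-^2p=\Gamma^2p$, so $\Gamma^2$ is real, a contradiction.

(b) Consider perturbations that are even about $n=-1$. On this subspace $L_-$ is invertible, and

$$
K(y)=2U^{1/2}L_-(L_-^2+y^2)^{-1}U^{1/2}
$$

is compact, self-adjoint and continuous in $y\ge0$. It tends to zero as $y\to\infty$. For $y>0$, $\Gamma=iy$ is an eigenvalue exactly when $K(y)\phi=\phi$ for some $\phi\neq0$, and then $p=2L_-(L_-^2+y^2)^{-1}U^{1/2}\phi$.

Let $e_n$ denote the unit vectors. The even solution of $L_-\psi=e_0+e_{-2}$ is $\psi_{-1}=-1$ and $\psi_n=\nu u_n/(2u_0)$ for $n\ge0$. With $e=(e_0+e_{-2})/\sqrt2$, this gives $\langle e,K(0)e\rangle=\nu u_0^2>1$. The largest eigenvalue of $K(y)$ therefore equals one at some $y>0$. ∎

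From now on, A and B denote the solitons of Lemma 1.

**Lemma 2.** *Consider B with arbitrary perturbations, or A with perturbations odd about $n=-1$. The nonzero spectrum of $L_-$ lies in*

$$
[-\nu-W-\alpha,-\nu]\cup[\mu-\alpha,\mu+W].
$$

*There is no exponential instability. If $\mu-\nu>W+6\alpha$, there is no oscillatory instability either.*

*Proof.* For A, identify the odd subspace with $\ell^2(n\ge0)$. If $p\perp u$, then $U_0|p_0|^2=|\sum_{n\ne0}u_np_n|^2$. Hence

$$
0\le\langle p,Up\rangle\le\alpha\|p\|^2,\tag{7}
$$

which gives the two outer endpoints. Without $U_0$, the operator $L_-$ is $h$ minus a potential between $0$ and $\alpha$, and it has no spectrum in $(-\nu,\mu-\alpha)$. Restoring $U_0$ is a change of rank one. It creates at most one eigenvalue in that interval, and this eigenvalue is zero.

Suppose $\Gamma^2<0$. Split $p=p_++p_-$ according to the sign of $L_-$. Take the real part of the scalar product of (5) with $p_+-p_-$. By (7),

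$$
(\mu-\alpha)\|p_+\|^2+\nu\|p_-\|^2\le2\alpha\|p_+\|^2 .
$$

Since $3\alpha<\mu$, we get $p=0$.

Finally, let $\mu-\nu>W+6\alpha$, and let $\tau$ be midway between $\nu+W+\alpha$ and $\mu-\alpha$. On the nonzero spectrum of $L_-$ we have $\xi-\tau^2/\xi\ge\big||\xi|-\tau\big|>2\alpha$. Thus $L_+-\tau^2L_-^{-1}$ is positive on $u^\perp$, which excludes (6). ∎

We turn first to family A. Its stability is governed by the product $t=\mu\nu$. In the range of Lemma 1, $t<1$ occurs only for $|\beta|<2/\rho$, and there $t=\rho|\beta|[1+O(\rho^{-2})]$.

**Theorem 2.** *Let $t_*=2/(3\gamma+2)$ and fix $\theta>0$. For $\rho\ge\rho_0(\gamma,\theta)$, the A soliton is*

- *exponentially unstable if $t\ge1$;*
- *stable if $t_*+\theta\le t\le1-\theta$;*
- *oscillatorily unstable if $t\le t_*-\theta$.*

*Proof.* The first case follows from Theorem 1(b), because $u_0^2>\mu$. Let $t<1$. Lemma 2 excludes odd instabilities, so we consider even perturbations. Equations (2) and (3) give

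$$
U_1^3=\gamma\mu[1+o(1)],\qquad \mu-U_0=-\frac1{\nu+U_1}+O(\rho^{-5/3}),\qquad \max_{n\ge2}U_n=o(1).
$$

For $\Psi_n=(p_n,q_n)^T$, Eq. (4) reads

$$
\Psi_{n-1}+\Psi_{n+1}=M_n\Psi_n,\qquad
M_n=\begin{pmatrix}\beta-\lambda_n-3U_n&-\Gamma\\-\Gamma&\beta-\lambda_n-U_n\end{pmatrix}.
$$

Let $\Gamma$ lie in a fixed compact set that excludes zero. For $n\ge2$, $M_n^{-1}$ is $O(1/\rho)$ at even sites and $O(1)$ at odd sites. A Neumann series then determines the $\ell^2$ tail from $\Psi_1$, with $\Psi_2=O(1/\rho)\Psi_1$. Therefore

$$
\Psi_1=[M_1^{-1}+O(\rho^{-5/3})]\Psi_0,\qquad \Psi_{-1}=2M_{-1}^{-1}\Psi_0 .
$$

The remaining equation is $Z(\Gamma)\Psi_0=0$, where $Z=M_0-2M_{-1}^{-1}-M_1^{-1}+O(\rho^{-5/3})$ is analytic and symmetric, and is real for real $\Gamma$. Its entries are

$$
Z_{11}=-2\mu+o(1),\qquad Z_{12}=-\Gamma+\frac2\Gamma+o(1),\qquad
Z_{22}=\frac{\Gamma^2}{3\gamma\mu}-\frac{2\nu}{\Gamma^2}+o(1/\rho).
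$$

In $Z_{22}$, the terms $1/(\nu+U_1)$ from $M_0$ and $M_1^{-1}$ have cancelled. It follows that

$$
-\Gamma^2\det Z=\Big(1+\frac2{3\gamma}\Big)\Gamma^4-4\Gamma^2+4(1-t)+o(1).\tag{8}
$$

As a quadratic in $\Gamma^2$, the polynomial in (8) has nonreal roots for $t<t_*$. It has two distinct positive roots for $t_*<t<1$. Rouché's theorem proves the third case. In the second case it gives two simple positive zeros of $\det Z$, and we must exclude all nonreal eigenvalues.

At either zero, differentiation of the Schur complement $Z$ gives $\Psi_0^TZ'\Psi_0=-\langle p,q\rangle$. Hence $(\det Z)'=-Z_{11}\langle p,q\rangle/q_0^2$. This derivative has opposite signs at the two zeros. One of them therefore has an eigenvector $p^{(1)}$ with $\langle p^{(1)},L_-^{-1}p^{(1)}\rangle=\langle p^{(1)},q^{(1)}\rangle/\Gamma>0$.

Put $N=L_+-(\rho^2/4)L_-^{-1}$ on the even subspace. We claim that $N$ is positive on a subspace of codimension at most one. By the rank-one argument of Lemma 2, $L_-$ has at most one eigenvalue in $(-\nu,\mu-\alpha)$. Its diagonal entries show that $L_-\ge-C\rho^{1/3}$. On the orthogonal complement of that eigenvector, split $p=p_++p_-$ as before. Then

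$$
\langle p,[L_--(\rho^2/4)L_-^{-1}]p\rangle\ge\tfrac12\rho\|p_+\|^2+C^{-1}\rho^{5/3}\|p_-\|^2 .
$$

Since $\|L_-e\|=O(1)$, we have $|\langle e,p_+\rangle|\le C\|p_+\|/\rho$. Thus $\langle p,Up\rangle\le C\rho^{1/3}\|p_+\|^2+C\rho\|p_-\|^2$, and the claim follows.

Every eigenvector satisfies $\langle p,Np\rangle=(\Gamma^2-\rho^2/4)\langle p,L_-^{-1}p\rangle$. This is negative for $p^{(1)}$. Eigenvectors with a different $\Gamma^2$ are $N$-orthogonal to $p^{(1)}$, so by the claim they must have $\langle p,Np\rangle>0$. By (6), this excludes oscillatory instabilities.

If exponential instabilities exist, take the largest $y$ with $K(y)\phi=\phi$. For larger $y$ we have $K(y)<1$, so

$$
0\ge\frac{d}{d(y^2)}\langle\phi,K(y)\phi\rangle=-\tfrac12\langle p,L_-^{-1}p\rangle .
$$

Then $\langle p,Np\rangle\le0$, again a contradiction. ∎

For family B, the relevant variable is the scaled distance from mid-gap,

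$$
\delta=\rho(\mu-\nu)=\rho(2\beta+\rho).
$$

Let $\sigma=0$ for perturbations odd in $n$ and $\sigma=1$ for even ones. Define

$$
g=4\gamma+8\sigma,\qquad c=2\gamma-4\sigma,\qquad x_0=\frac{g^2}{g-1},\qquad k=\frac{c^2g(g-2)}{(g-1)^2},
$$

where $x_0$ and $k$ are needed only for $g>2$.

**Theorem 3.** *Let $\gamma\ne1/2,\,2$ and $\rho\ge\rho_0(\gamma)$. For each $\sigma$ with $g>2$, there are numbers*

$$
\delta_-=x_0-4+O(\rho^{-2}),\qquad\delta_+=x_0+O(\rho^{-2})
$$

*with the following property. For $\delta_-<\delta<\delta_+$, the B soliton has exactly one eigenvalue of that parity in the open first quadrant, and*

$$
\operatorname{Re}\Gamma=|\beta|+\frac{x_0}{\rho}+O(\rho^{-3}),\qquad
\operatorname{Im}\Gamma=\frac{k}{2\rho^3}\sqrt{(\delta-\delta_-)(\delta_+-\delta)}\,\big[1+O(\rho^{-2})\big].\tag{9}
$$

*For all other $\beta$ in $[-\rho+6/\rho,\,0)$, the B soliton is stable.*

*Proof.* Lemma 2 excludes exponential instabilities. Theorem 1(a) excludes oscillatory ones for $\delta\le-4$. Lemmas 1 and 2 exclude them for $\delta\ge\Delta$, where $\Delta$ depends only on $\gamma$. We take $\Delta$ large enough to contain the windows, and assume $-4\le\delta\le\Delta$.

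Put $\varepsilon=1/\rho$, so that $\alpha=O(\varepsilon)$. Let $\Gamma$ be an eigenvalue in the open first quadrant. By (5) and (7), some $\xi\ne0$ in the spectrum of $L_-$ satisfies $|\xi^2-\Gamma^2|\le2\alpha|\xi|$. Hence $\big|\Gamma-|\xi|\big|\le2\alpha$, and Lemma 2 gives

$$
\Gamma=\nu+\varepsilon x,\qquad|x|\le C,\qquad\operatorname{Im}x>0 .
$$

We next expand the profile by continuation from the uncoupled limit, as in Ref. [8]. With $|u_n|=\varepsilon^{n-1/2}\chi_n$, Eqs. (2) become

$$
\begin{aligned}
(\chi_0^2-\varepsilon\mu)\chi_0&=2\varepsilon^2\chi_1,\\
(\varepsilon\mu-\varepsilon^{2n}\chi_n^2)\chi_n&=\chi_{n-1}-\varepsilon^2\chi_{n+1}&&(n\ge2\text{ even}),\\
(\varepsilon\nu+\gamma\varepsilon^{2n}\chi_n^2)\chi_n&=\chi_{n-1}-\varepsilon^2\chi_{n+1}&&(n\text{ odd}).
\end{aligned}
$$

Here $\varepsilon\mu=(1+\varepsilon^2\delta)/2$ and $\varepsilon\nu=(1-\varepsilon^2\delta)/2$. At $\varepsilon=0$ the solution is $\chi_n=2^{n-1/2}$, and the linearization is invertible in the norm $\sup_n3^{-n}|\chi_n|$. The implicit function theorem gives a solution analytic in $\varepsilon^2$ and $\delta$. By the uniqueness in Lemma 1, it is the B soliton. Thus

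$$
U_0=\mu+4\varepsilon+O(\varepsilon^3),\qquad U_1=2\gamma\varepsilon+O(\varepsilon^3),\qquad U_n=O\big(\varepsilon^{-1}(3\varepsilon)^{2n}\big).\tag{10}
$$

All remainders below are analytic in their arguments and real for real arguments. Their bounds hold in complex neighborhoods, so they may be differentiated.

Now set $\Psi_n=(v_n,w_n/\varepsilon)^T$ at even sites and $\Psi_n=(v_n/\varepsilon,w_n)^T$ at odd sites. For $n\ge2$,

$$
\Psi_{n-1}+\Psi_{n+1}=(D_n-V_n)\Psi_n,\tag{11}
$$

$$
D_{\rm even}=\operatorname{diag}(\delta-x,\ 1+\varepsilon^2x),\qquad
D_{\rm odd}=\operatorname{diag}(-1-\varepsilon^2(x-\delta),\ x).
$$

The matrix $V_n$ has diagonal entries $2\varepsilon^{\pm1}U_n$ and off-diagonal entries $U_n$.

The central site can be eliminated. In the unscaled variables,

$$
\binom{v_0}{w_0}=2\sigma
\begin{pmatrix}\mu-2U_0-\Gamma&-U_0\\-U_0&\mu-2U_0+\Gamma\end{pmatrix}^{-1}\binom{v_1}{w_1}
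=\sigma\left[\varepsilon\begin{pmatrix}0&-4\\-4&8\end{pmatrix}+O(\varepsilon^3)\right]\binom{v_1}{w_1}.
$$

The equation at $n=1$ then becomes $\Psi_2=M\Psi_1$, with

$$
M=\begin{pmatrix}-1+O(\varepsilon^2)&-\varepsilon c+O(\varepsilon^3)\\-\varepsilon c+O(\varepsilon^3)&x-g+O(\varepsilon^2)\end{pmatrix}.
$$

When $V_n=0$, the decaying solutions of (11) are the columns of

$$
F_1^0=\operatorname{diag}\Big(\frac{\zeta-1}{1+\varepsilon^2(x-\delta)},\,1\Big),\quad
F_2^0=\operatorname{diag}\Big(-\zeta,\,\frac{1-s}{1+\varepsilon^2x}\Big),\quad
F^0_{n+2}=-\operatorname{diag}(\zeta,s)F_n^0 .
$$

The multipliers satisfy $|\zeta|,|s|<1$ and

$$
\zeta+\zeta^{-1}=2-X,\quad X=(x-\delta)[1+\varepsilon^2(x-\delta)],\qquad
s+s^{-1}=2-x(1+\varepsilon^2x).\tag{12}
$$

They exist because $\operatorname{Im}x>0$, and they are bounded away from zero because $|x|\le C$.

To include $V_n$, we solve

$$
F_n=F_n^0-\sum_{j>n}\mathcal K_{nj}V_jF_j\qquad(n\ge1).
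$$

Here $\mathcal K_{nj}$ is the diagonal solution of the free recursion with $\mathcal K_{jj}=0$ and $\mathcal K_{j-1,j}=1$, so $\|\mathcal K_{nj}\|\le C^{j-n}$. For the moment, we treat $\zeta$ and $s$ as independent variables in a disk of fixed large radius $R$.

By (10), the sum defines an operator of norm $O(\varepsilon^2)$ in the norm $\sup_nC_1^{-n}\|F_n\|$, with $C_1$ large. Its off-diagonal part is $O(\varepsilon^3)$. Iteration therefore converges, and $F_n-F_n^0=O((C\varepsilon^2)^n)$. For $n=1,2$, the off-diagonal entries of $F_n$ are $O(\varepsilon^3)$. The second column of $F_n$ does not depend on $\zeta$.

When (12) holds, the columns of $F_n$ are independent decaying solutions of (11). They span all decaying solutions, since the Wronskian of any two such solutions vanishes and their space has dimension at most two. So $\Gamma$ is an eigenvalue exactly when $\mathcal A=MF_1-F_2$ is singular. Multiplication gives

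$$
\mathcal A=\begin{pmatrix}1+O(\varepsilon^2)&-\varepsilon c+O(\varepsilon^3)\\\varepsilon c(1-\zeta)+O(\varepsilon^3)&x-g-1+s+O(\varepsilon^2)\end{pmatrix},
$$

and $\mathcal A_{22}$ is independent of $\zeta$. The eigenvalue condition is therefore

$$
\mathcal A_{22}+\varepsilon^2c^2(1-\zeta)+O(\varepsilon^4)=0 .\tag{13}
$$

By (12), this implies $s^{-1}=1-g+O(\varepsilon^2)$. For $0<g<2$ that contradicts $|s|<1$, so there is no instability of this parity.

For $g>2$ it gives $s=s_0+O(\varepsilon^2)$ and $x=x_0+O(\varepsilon^2)$, where $s_0=-1/(g-1)$. Since $x_0>4$, the multiplier $s$ is a real analytic function of $x$ near $x_0$, and $d(x+s)/dx=(1-s_0^2)^{-1}+O(\varepsilon^2)$ at $x_0$. We can thus solve (13) uniquely for $x$:

$$
x=x_*(\delta)+k\varepsilon^2\zeta+O(\varepsilon^4),\qquad x_*=x_0+O(\varepsilon^2),\tag{14}
$$

where $k=c^2(1-s_0^2)>0$. The first relation in (12) becomes

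$$
(1+k\varepsilon^2)\zeta^2-[2-X(x_*)]\zeta+1+O(\varepsilon^4)=0 .
$$

For $R$ large enough, Rouché's theorem gives exactly two roots in $|\zeta|<R$. Contour integration shows that their sum $2\omega$ and product $r^2$ are analytic in $\delta$, with

$$
2\omega=2-x_0+\delta+O(\varepsilon^2),\qquad r^2=1-k\varepsilon^2+O(\varepsilon^4)<1 .
$$

A real root gives real $x$ in (14), and hence no instability. The roots are nonreal exactly when $|\omega|<r$, and then both lie inside the unit disk. By (12),

$$
[1+2\varepsilon^2\operatorname{Re}(x-\delta)]\operatorname{Im}x=\operatorname{Im}X=(r^{-2}-1)\operatorname{Im}\zeta .
$$

So the root with $\operatorname{Im}\zeta>0$, and only that root, gives an eigenvalue in the first quadrant. It has $\operatorname{Im}x=k\varepsilon^2\sqrt{r^2-\omega^2}\,[1+O(\varepsilon^2)]$.

The functions $r\pm\omega$ have $\delta$-derivatives $\pm1/2+O(\varepsilon^2)$. Each therefore has a single zero, $\delta_\mp$, at the stated position, and

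$$
r^2-\omega^2=\tfrac14(\delta-\delta_-)(\delta_+-\delta)[1+O(\varepsilon^2)].
$$

This proves (9) and completes the proof. ∎

Both windows are external resonances in the terminology of Ref. [4]. The modes responsible are those called P1 and P2 in Ref. [5], where their frequencies were expanded at weak coupling for $\gamma=1$. Such expansions indicate where a resonance should occur, and the growth mechanism is the Fermi golden rule for modes of opposite Krein signature [9]. Theorem 3 adds that each unstable set is exactly one interval, that (9) holds uniformly up to its ends, and that no other instability occurs.

The even window is present for every $\gamma$ in Theorem 3, whereas the odd one is present only for $\gamma>1/2$. Since $x_0-4=(g-2)^2/(g-1)>0$, both lie strictly above mid-gap. Together with Theorem 1(a), this shows that family B has no oscillatory instability in the lower half of a wide gap.

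For equal nonlinear coefficients, $\gamma=1$, the windows are

$$
\frac{2}{3\rho}<\beta+\frac\rho2<\frac{8}{3\rho},\qquad
\frac{50}{11\rho}<\beta+\frac\rho2<\frac{72}{11\rho},
$$

with errors $O(\rho^{-3})$ in the endpoints. To leading order, the peak growth rates are $32/(9\rho^3)$ and $480/(121\rho^3)$. Family A is stable for $2/5<\rho|\beta|<1$, in the limiting sense of Theorem 2.

These results bear on the generation of solitons at high power. In the upper half of the gap, the power of the B soliton is $\mu+O(\rho^{1/3})$. Its first instability appears at a power close to $\rho/2$, but stable solitons exist beyond the windows, up to almost twice that power. In a wide gap, the critical power of Ref. [4] is therefore not an upper limit for stable solitons.

In conclusion, we have proved that in a binary array with a wide gap, the B solitons have one or two short windows of oscillatory instability, and the A solitons have a window of stability near the upper edge. We have obtained the positions of these windows and the growth rates for family B. The results concern linear stability. We have not computed $\rho_0$, so only Theorem 1 is known to apply at the value $\rho=1.5$ used in Ref. [4]. We have also left open the exponential instabilities within $6/\rho$ of the lower edge, the transition zones in Theorem 2, and the degenerate ratios $\gamma=1/2$ and $\gamma=2$ in Theorem 3.
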